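# The simplest map with any number of frequencies and a complete Landau–Hopf cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the logistic map coupled linearly to $d-1$ linear variables. We prove that, for every $d\ge2$, it has an attracting quasi-periodic torus of dimension $d-1$ for a set of parameters of positive measure. A torus of this dimension can be reached from a stable fixed point through $d-1$ successive soft Hopf bifurcations. Saddle-node and, for $d\ge 3$, doubling bifurcations of $(d-2)$-tori also occur. The dimension of the phase space, the degree and the number of nonlinear terms are all the least possible.

## 1. Introduction

An oscillation with several independent frequencies fills an invariant torus. For a map, an $n$-torus represents a regime with $n+1$ frequencies, the extra one being that of the iteration. Such regimes change through three basic bifurcations [1–3]:

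- the saddle-node bifurcation, in which two tori merge and disappear;
- the Hopf bifurcation, in which an $n$-torus passes its stability to an $(n+1)$-torus;
- the doubling of a torus.

A sequence of Hopf bifurcations is the scenario of Landau and Hopf [4, 5].

Flow models of this scenario usually spend two dimensions on each frequency. For example, a cascade up to a five-torus was found numerically in an ensemble of self-oscillators [6]. A two-torus can be obtained more cheaply, in three dimensions, by letting the energy of an oscillator act as a slow variable [7, 8]. Novaes and Pereira [9] iterate this idea and prove that polynomial vector fields have attracting tori of codimension one in every dimension. This is the closest rigorous result known to us. Each of their steps raises the degree from $q$ to $2q+2$, and their theorem does not determine the motion on the torus.

Among maps, Kuznetsov and Sedova [10] proposed a three-dimensional model, a discretized generator of degree five with four nonlinear monomials. They found two-tori and all three bifurcations in it numerically. Other three-dimensional models are studied in [3, 11, 12].

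It remains to ask how simple a map with a prescribed number of frequencies can be, and whether its bifurcations can be proved. We answer both questions with the map

$$
x_{i+1}=M-x_i^2+\sum_{j=1}^{d-1}y_{j,i},\qquad y_{j,i+1}=a_jy_{j,i}+c_jx_i,\quad j=1,\dots,d-1. \tag{1}
$$

A vector $\omega\in\mathbb R^n$ is *Diophantine* if $|e^{ik\cdot\omega}-1|\ge c|k|^{-c'}$ for some $c,c'>0$ and all integer vectors $k\ne0$. A torus is *quasi-periodic* if the map on it is analytically conjugate to a Diophantine rotation. It is *normally attracting* if it is normally hyperbolic with no unstable directions. A fixed point counts as a $0$-torus. A bifurcation is *nondegenerate* if the critical torus is quasi-periodic and an odd iterate of the map has one of the normal forms of Lemma 5, with nonzero coefficients.

**Theorem.** *Let $d\ge2$.*

**(a)** *For a set of parameters $(M,a_j,c_j)\in\mathbb R^{2d-1}$ of positive Lebesgue measure, the map (1) has a normally attracting quasi-periodic $(d-1)$-torus.*

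**(b)** *There are a continuous curve of parameters, indexed by $t\in[0,1]$, values $0<t_1<\dots<t_{d-1}<1$, and asymptotically stable invariant tori $\mathcal T_t$, continuous in the Hausdorff metric, such that*
$$\dim\mathcal T_t=\#\{j:t_j<t\}.$$
*At each $t_j$ a nondegenerate supercritical Hopf bifurcation occurs. For all other $t$ the torus is normally attracting.*

**(c)** *The map has a nondegenerate saddle-node bifurcation of a stable and a saddle $(d-2)$-torus. For $d\ge3$ it has a nondegenerate supercritical doubling, in which a stable $(d-2)$-torus is replaced by an attracting pair of tori exchanged by the map.*

For $d=3$ this gives three-frequency quasi-periodicity and the three local bifurcations of [10] with a single quadratic term. The main new step is Lemma 2, which adds one dimension and one frequency without adding a nonlinear term.

## 2. Map construction

### 2.1. Generators and their discretization

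As in [10], we obtain the map by discretizing a flow. Consider a system in $\mathbb R^k$ with a scalar output $x$:

$$\dot\xi=A\xi+bx^2+\text{const},\qquad x=C\xi,\qquad Cb=1 .$$

Assume that it is observable, that is, $Ce^{tA}\xi\equiv0$ only for $\xi=0$. Put $P(s)=\det(s-A)$ and $Q(s)=P(s)\,C(s-A)^{-1}b$. These are monic polynomials of degrees $k$ and $k-1$, with coefficients $p_i$ and $q_i$. An affine change of variables preserving $x$ gives the standard observer form

$$\dot\xi_i=\xi_{i+1}-p_{k-i}x+q_{k-i}x^2\quad(1\le i\le k),\qquad x=\xi_1,\quad \xi_{k+1}:=\mu . \tag{2}$$

Equivalently, $P(D)x=Q(D)x^2+\mu$, where $D=d/dt$. We call $p=(P,Q,\mu)$ a *generator of order $k$* if the roots $\gamma_j$ of $Q$ are real and nonzero and have distinct moduli. This is an open condition. The vector field (2) is denoted by $f_p$.

Write $P/Q=s-a-\sum_j g_j/(s-\gamma_j)$. The system

$$\dot x=x^2+ax+\sum_j y_j+\mu/Q(0),\qquad \dot y_j=\gamma_jy_j+g_jx$$

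is observable and has the same $P,Q,\mu$, so it is affinely equivalent to (2). Take its Euler map with step $h$, and use $-hx-(1+ha)/2$ and $-h^2y_j+\text{const}$ as new variables. Since $\gamma_j\neq0$, the constants can be chosen so that the result is (1), with $a_j=1+h\gamma_j$ and $c_j=h^2g_j$.

Thus **the Euler map of any generator of order $d$ is affinely conjugate to a map (1).**

### 2.2. Adding one frequency

Let $k\ge2$, and let $(A,b,C)$ be in observer form of order $k-1$, with polynomials $P_0,Q_0$. Consider

$$\dot X=AX+b(w^2+v+m),\qquad \dot v=\sigma(v+8w^2)+\alpha w,\qquad w=CX. \tag{3}$$

This system is observable from $w$ if $Q_0(\sigma)\ne0$. Elimination of $v$ gives

$$P=(s-\sigma)P_0-\alpha Q_0,\qquad Q=(s+7\sigma)Q_0,\qquad \mu=-\sigma Q_0(0)\,m .$$

Every generator of order $k$ can be written in this way. Let $\gamma$ be the root of $Q$ of least modulus, and set

$$\sigma=-\frac\gamma7,\qquad Q_0=\frac{Q}{s-\gamma},\qquad \alpha=-\frac{P(\sigma)}{Q_0(\sigma)},\qquad P_0=\frac{P+\alpha Q_0}{s-\sigma}. \tag{4}$$

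The choice of $\gamma$ ensures that $Q_0$ has no root in $[-|\sigma|,|\sigma|]$.

We now replace the variable $v$ by a fast oscillator:

$$
\begin{gathered}
\dot X=\tilde AX+bu,\qquad \dot y=\nu q+\varepsilon u,\qquad \dot q=-\nu y+\lambda q-3u,\\
u=x^2-\kappa,\qquad x=CX+y .
\end{gathered} \tag{5}
$$

Here $\tilde A$ is also in observer form, with characteristic polynomial $\tilde P_0$.

**Lemma 1.** *Let $\tilde A$ and $\lambda$ be bounded and $|\varepsilon|\le1/2$. Let $Q_0$ range over a compact set of polynomials whose roots are real, nonzero and of distinct moduli. For large $|\nu|$ and all $\kappa$, system (5) with output $(1+\varepsilon)x$ is a generator of order $k+1$.*

*Proof.* The two linear blocks are observable and have disjoint spectra, so (5) is observable. Its polynomial $Q$ is proportional to

$$Q_0(s)(s^2-\lambda s+\nu^2)+\tilde P_0(s)\big(\varepsilon(s-\lambda)-3\nu\big).$$

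Division by $\nu^2$ shows that $k-2$ roots tend to those of $Q_0$. The substitution $s=\nu S$ shows that the other two are asymptotic to $\nu S_\pm$, where $S_\pm$ are the distinct positive roots of $(1+\varepsilon)S^2-3S+1$. Simple real roots remain real under small real perturbations. ∎

**Lemma 2.** *There are polynomials $e_1,e_2,e_4$ in $\sigma$, vanishing at $0$, and a polynomial $e_3$ in the coefficients of (3) other than $m$, with the following property. For $\sigma\ne0$ and small $\eta>0$ put*

$$\nu=\frac{3}{4\sigma\eta^2},\quad \lambda=-\sigma,\quad \tilde A=A-e_1bC,\quad \varepsilon=\eta^2(\alpha-e_2),\quad \kappa=\frac1{2\eta^2}-m+e_3 .$$

*Then (5) has analytic coordinates $(\theta,X,v)$, with $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$, in which $(X,v)$ satisfies (3) up to $O(\eta)$, and*

$$\dot\theta=\nu+e_4+3w+O(\eta),\qquad (1+\varepsilon)x=w+\dot\psi+O(\eta)$$

*for some function $\psi=O(\eta)$. The estimates are uniform on complex compact sets of the variables and coefficients, including as $\sigma\to0$. In that limit $X$ is unchanged and $(y^2+q^2)/2=\kappa+m+v$.*

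*Proof.* Write $\tau=4\sigma/3$, $\varepsilon=\eta^2\tilde\alpha$ and $\kappa=1/(2\eta^2)-\tilde m$. The function

$$E=\frac{y^2+q^2}2+\frac3\nu\Big(\frac{x^3}3-\kappa x\Big)$$

satisfies the exact identity

$$\dot E=\lambda q^2+\varepsilon uy+\frac3\nu\,u\,\big(C\tilde AX+(1+\varepsilon)u\big).$$

Put $y=\eta^{-1}\rho\cos\theta$, $q=-\eta^{-1}\rho\sin\theta$ and $E=1/(2\eta^2)+v$. Also put

$$Y=\eta x=\rho\cos\theta+\eta w,\qquad U=\eta^2u=Y^2-\tfrac12+\eta^2\tilde m .$$

The definition of $E$ becomes

$$\tfrac12\rho^2+4\sigma\eta\big(\tfrac13Y^3-(\tfrac12-\eta^2\tilde m)Y\big)=\tfrac12+\eta^2v. \tag{6}$$

By the implicit function theorem, (6) determines an analytic function $\rho=1+\eta\rho_1+\eta^2\rho_2+\cdots$. The equations of motion are

$$
\begin{aligned}
\eta^2\dot X&=bU+\eta^2\tilde AX,\\
\eta^2\dot v&=-\sigma\rho^2\sin^2\theta+4\sigma(1+\eta^2\tilde\alpha)U^2+\eta\tilde\alpha U\rho\cos\theta+4\sigma\eta^2U\,C\tilde AX,\\
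\eta^2\dot\theta&=\tau^{-1}+3\eta U\rho^{-1}\cos\theta-\sigma\eta^2\cos\theta\sin\theta-\eta^3\tilde\alpha U\rho^{-1}\sin\theta .
\end{aligned} \tag{7}
$$

*Expansion.* Call a *correction* any term $\sigma(f+gw)$, where $f$ and $g$ are trigonometric polynomials in $\theta$ that are polynomial in the parameters, $f$ does not involve $\tilde m$, and $g$ involves no parameter except $\sigma$. Write $\simeq$ for equality up to corrections.

Let $U=U_0+\eta U_1+\eta^2U_2+\cdots$. From (6),

$$
\begin{gathered}
U_0=\tfrac12\cos2\theta,\qquad \rho_1=-4\sigma\big(\tfrac13\cos^3\theta-\tfrac12\cos\theta\big),\\
\rho_2=v-\tfrac12\rho_1^2-4\sigma U_0(w+\rho_1\cos\theta)\simeq v,\\
U_1=2(w+\rho_1\cos\theta)\cos\theta,\qquad U_2\simeq w^2+2v\cos^2\theta+\tilde m .
\end{gathered}
$$

With $\xi=(X,v)$, system (7) therefore has the form

$$
\begin{aligned}
\eta^2\dot\xi&=V_0(\theta)+\eta V_1(\theta,w)+\eta^2V_2(\theta,\xi)+O(\eta^3),\\
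\eta^2\dot\theta&=\tau^{-1}+\eta W_1(\theta)+\eta^2W_2(\theta,w)+O(\eta^3),
\end{aligned}
$$

where $V_1$ and $W_2$ are affine in $w$.

Equations (6) and (7) are invariant under $(\theta,\eta)\mapsto(\theta+\pi,-\eta)$. Hence $V_0$ has period $\pi$, while $V_1$ and $W_1$ change sign under $\theta\mapsto\theta+\pi$ and have zero mean. The mean of $V_0$ also vanishes, since $\langle U_0\rangle=0$ and $-\sigma/2+4\sigma\langle U_0^2\rangle=0$.

The two components of $\langle V_2\rangle$ are

$$
\begin{aligned}
\langle V_2^X\rangle&\simeq\tilde AX+b(w^2+v+\tilde m),\\
\langle V_2^v\rangle&\simeq-\sigma v+4\sigma\langle 2U_0U_2+U_1^2\rangle+\tilde\alpha\langle U_1\cos\theta\rangle\\
&\simeq-\sigma v+4\sigma\big(\tfrac12v+2w^2\big)+\tilde\alpha w=\sigma(v+8w^2)+\tilde\alpha w .
\end{aligned}
$$

Also, $\langle W_2\rangle-3w$ depends only on $\sigma$.

*Averaging.* All primitives below are taken in $\theta$, with zero mean. We make three substitutions.

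1. Substitute $\xi\to\xi+\tau\Phi_0$, where $\Phi_0=\int V_0$. This removes $V_0$, shifts the arguments of the other terms, and subtracts $\tau W_iV_0$ from $V_i$ for $i=1,2$. The new $V_1$ is still affine in $w$ and changes sign under $\theta\mapsto\theta+\pi$.
2. Substitute $\xi\to\xi+\tau\eta\Phi_1$, where $\Phi_1=\int V_1$. This removes $V_1$ and adds $\tau\big((C\Phi_1^X)\,\partial_wV_1-W_1V_1\big)$ to $V_2$.
3. Substitute $\xi\to\xi+\tau\eta^2\int(V_2-\langle V_2\rangle)$. This replaces $V_2$ by its mean.

Every term added to $V_2$ in steps 1 and 2 is a correction. In the $X$ equation, all corrections are multiples of $b$ except $\tau\tilde A\Phi_0^X$, which has zero mean.

Two further changes of $\theta$, of sizes $O(\tau\eta)$ and $O(\tau\eta^2)$, remove $W_1$ and the oscillating part of $W_2$. They give the stated equation for $\theta$. The remaining equations are, up to $O(\eta)$,

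$$
\begin{aligned}
\dot X&=(\tilde A+e_1bC)X+b(w^2+v+\tilde m+\sigma f_1),\\
\dot v&=\sigma(v+f_2+8w^2)+(\tilde\alpha+e_2)w,
\end{aligned}
$$

with constants $f_1,f_2$ independent of $\tilde m$. Take $v+f_2$ as the new $v$ and put $e_3=\sigma f_1-f_2$. This gives (3).

Every substitution except this last translation carries a factor $\tau$, which cancels the $\tau^{-1}$ in $\dot\theta$. This proves the assertions about $\sigma\to0$.

*The output.* In the original variables, (5) gives

$$y=-\nu^{-1}\frac{d}{dt}(q+3w)+\nu^{-1}(\lambda q+3C\tilde AX),$$

and $q/\nu=O(\eta)$. The old and new $w$ differ by $\tau C\Phi_0^X(\theta)+O(\eta)$. The first term has zero mean, so up to $O(\eta)$ it is the time derivative of a function of size $O(\eta^2)$. Finally, $\varepsilon x=O(\eta)$. ∎

### 2.3. Repeating the step

Let $p$ be a generator, $N_1$ a large integer of the sign of $\sigma$, and $\omega_1$ a number in a fixed bounded interval. Determine $\eta$ from

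$$\nu+e_4=2\pi N_1+\omega_1 .$$

We call the resulting generator (5) the *lift* of $p$. By Lemma 1 it can be lifted again. A change of $\mu$ in $p$ changes only the constant $\mu$ of the lift, affinely and with nonzero slope.

Limits are always taken successively: $|N_1|$ is large, then $|N_2|$ is large depending on $N_1$, and so on. Convergence is uniform on complex compact sets of the phase variables, together with any fixed number of derivatives in the parameters.

**Lemma 3.** *Let $p$ range over a compact connected set of generators of order $k$, with output $x$. The $n$-fold lift, with output $\hat x$, has coordinates $(\theta,\xi)\in\mathbb T^n\times\mathbb R^k$ in which*

$$\dot\theta_j=2\pi N_j+\omega_j+3x(\xi)+o(1),\qquad \dot\xi=f_p(\xi)+o(1),\qquad \hat x=x(\xi)+\dot\Psi+o(1), \tag{8}$$

*where $\Psi=o(1)$. Let $F$ be its Euler map with step $1/N$, where $N$ is odd and is chosen last. Then $G=F^N$ converges to the model map*

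$$G^0(\theta,\xi)=\Big(\theta+\omega+3(1,\dots,1)\int_0^1x(g_p^t\xi)\,dt,\ \ g_p^1\xi\Big) \tag{9}$$

*wherever this is defined. Here $g_p^t$ is the flow of $f_p$.*

*Proof.* For $n=1$, (8) is Lemma 2. For the next lift, apply Lemma 2 and then the previous change of coordinates. That change is already fixed, so the new errors can be made arbitrarily small. The equation for the new angle contains $3\hat x=3x+3\dot\Psi+o(1)$, and subtracting $3\Psi$ from this angle gives (8).

The terms $2\pi N_j$ drop out of the time-one map, which tends to (9) by Gronwall's inequality. Convergence of Euler's method completes the proof. ∎

## 3. Properties of the map

### 3.1. Persistence of tori and their bifurcations

We use two known results. The first is persistence of normally hyperbolic manifolds [13]. A compact normally attracting manifold with subexponential tangential growth has a $C^r$-close continuation under $C^r$-small perturbations, for any finite $r$. The continuation is the maximal invariant set of a fixed neighborhood. We also use the corresponding center manifold theorem. Persistence applies to (9) on the product of $\mathbb T^n$ with a hyperbolic stable equilibrium or cycle of $f_p$.

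The second is Moser's normal form theorem [14], in Massetti's version for maps [15]. Let $\Lambda$ be an invertible real matrix with simple eigenvalues, all real except possibly one pair $e^{\pm i\varphi}$. Let $\omega^*$ be Diophantine, jointly with $\varphi$ if that pair is present. Denote by $\mathcal U$ the class of real analytic maps

$$(\theta,\xi)\mapsto\big(\theta+\omega^*+O(\xi),\ \Lambda\xi+O(\xi^2)\big).$$

Every real analytic $G$ that is close to a given element of $\mathcal U$, on a fixed complex neighborhood of the torus, can be written as

$$G=T\circ H\circ\tilde G\circ H^{-1}.$$

Here $\tilde G\in\mathcal U$, the map $H$ is analytic and close to the identity, and the *counterterm* is

$$T(\theta,\xi)=(\theta+\beta,\ \xi+\beta'+B\xi),\qquad \Lambda\beta'=\beta',\quad \Lambda B=B\Lambda .$$

With $H$ normalized, the triple is locally unique and depends continuously on $G$. For a $0$-torus this is the implicit function theorem.

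Let $G^0_{\mathbf p}$ be a family with $G^0_{\mathbf p^*}\in\mathcal U$. Call it *complete* at $\mathbf p^*$ if every small counterterm $T$ is realized in it. This means that $G^0_{\mathbf p(T)}\in T\circ\mathcal U$ in suitable coordinates, where the parameter and the coordinates depend continuously on $T$ and are the original ones for $T=\mathrm{id}$.

**Lemma 4.** *(i) Let the families $G_{\mathbf p}$ converge to a family that is complete at $\mathbf p^*$. Then there are parameters tending to $\mathbf p^*$ for which $G_{\mathbf p}\in\mathcal U$, in coordinates tending to the original ones.*

*(ii) The family (9), with $\mathbf p=(p,\omega)$, is complete at any torus $\mathbb T^n\times\{\text{equilibrium}\}$ whose rotation vector and multipliers satisfy the conditions above.*

*Proof.* (i) The counterterm of $G_{\mathbf p(T)}$ is a continuous function of $T$ that converges uniformly to $T$ on a small ball. By Brouwer's theorem it is trivial at points tending to the center of the ball.

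(ii) Fix $Q$ and $x=\xi_1$ in (2). The variables $(\xi_2,\dots,\xi_k,\mu,P)$ independently control the vector $f_p(\xi)$ and the characteristic polynomial $P-2xQ$ of $L=Df_p(\xi)$. Moreover,

$$g_p^1\xi-\xi=\Big(\int_0^1e^{tL}dt\Big)f_p(\xi)+O(|f_p(\xi)|^2).$$

The integral is invertible, because an eigenvalue of $L$ in $2\pi i\mathbb Z\setminus\{0\}$ would give a multiple multiplier. By the inverse function theorem, the displacement $g_p^1\xi-\xi$ and the eigenvalues of $Dg_p^1(\xi)$ can be prescribed independently. In affine coordinates centered at $\xi$ and adapted to the eigenvectors, this realizes $\beta'$ and $B$. The parameter $\omega$ realizes $\beta$. ∎

The next lemma is of the type proved in [1, 2]. We include the argument because the cascade needs its uniformity.

**Lemma 5.** *Let $G_t$ be a smooth family with $G_0\in\mathcal U$. Suppose that the spectrum of $\Lambda$ lies inside the unit circle except for $\varrho=1$, or $\varrho=-1$, or a pair $\varrho=e^{i\varphi},\bar\varrho$. On the center manifold the family reduces to*

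$$
\begin{aligned}
&z\mapsto z+\ell_0t+\ell_1z^2+O_3,&&\theta\mapsto\theta+\omega^*+Sz+O_2&&(\varrho=1),\\
&z\mapsto \varrho z(1+\ell_0t+\ell_1|z|^2)+O_4,&&\theta\mapsto\theta+\omega^*+S_0t+S|z|^2+O_3&&(\varrho\ne1).
\end{aligned}
$$

*The coefficients are constant, and $O_j$ denotes terms of order at least $j$ when $z$ has weight $1$ and $t$ has weight $2$. For small $|t|$ the following hold.*

- *If $\varrho=1$ and $\ell_0\ell_1\ne0$, a stable and an unstable $n$-torus exist on one side of $t=0$. They merge at $t=0$ and disappear.*
- *If $\varrho\ne1$ and $\operatorname{Re}\ell_1<0<\operatorname{Re}\ell_0$, the local attractor is an $n$-torus for $t\le0$. For $t>0$ it is a pair of exchanged $n$-tori if $\varrho=-1$, and an $(n+1)$-torus if $\varrho=e^{i\varphi}$. It is continuous in $t$, and normally attracting for $t\neq0$.*

*If such families converge, with $\omega^*$ and $\Lambda$ fixed, then their coefficients converge. If the limit satisfies the inequalities, the conclusions hold in a common neighborhood and a common interval of $t$.*

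*Proof.* Take a center manifold of sufficiently high finite smoothness. A term $e^{ik\cdot\theta}z^j\bar z^lt^m$ has the divisor $e^{ik\cdot\omega^*}\varrho^j\bar\varrho^l-\varrho$ in the $z$ equation, and $e^{ik\cdot\omega^*}\varrho^j\bar\varrho^l-1$ in the $\theta$ equation. To the stated orders these vanish only for the displayed terms. The others satisfy Diophantine bounds. Finitely many changes of variables therefore give the normal forms, continuously in the family and with a finite loss of derivatives.

For a large constant $K$, in the region $K\sqrt{|t|}\le|z|\ll1$, the variable $z$ is strictly monotone if $\varrho=1$, and $|z|$ strictly decreases otherwise. This also settles the case $t=0$.

In the remaining region put $z=\sqrt{|t|}\,Z$. Iterate $\lfloor|t|^{-1/2}\rfloor$ times if $\varrho=1$, and $\lfloor|t|^{-1}\rfloor$ times otherwise. The accumulated remainders are $O(\sqrt{|t|})$ in $C^1$. Up to a rigid rotation, the iterate therefore tends to the time-one map of

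$$\dot\theta=SZ,\quad \dot Z=\pm\ell_0+\ell_1Z^2,\qquad\text{or}\qquad \dot\theta=S|Z|^2,\quad \dot Z=Z(\pm\ell_0+\ell_1|Z|^2).$$

The rotations commute with this flow and form a compact group. Hence its normally hyperbolic tori, and the passage of all other orbits between them, persist uniformly. By local uniqueness the tori are preserved or exchanged by $G_t$. All constants depend only on finitely many derivatives of the family and on the lower bounds for the coefficients. ∎

We apply these lemmas to $G=F^N$, and **the conclusions pass to $F$.** Indeed, $F$ is a local diffeomorphism that commutes with $G$. Since $N$ is chosen last, $F$ is arbitrarily close to the identity (in Section 3.5, to the reflection $z\mapsto-z$). It therefore preserves the maximal $G$-invariant set of each isolating neighborhood.

When nonempty, that set is a torus, or the product of a torus with an interval or a disc. In the latter case the bifurcating tori form its boundary, so $F$ preserves or exchanges them. On a torus of class $\mathcal U$, the map $F$ commutes with a minimal rotation. It is therefore a rotation by some $\vartheta$ with $N\vartheta=\omega^*$ modulo $2\pi$, and $\vartheta$ is Diophantine.

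### 3.2. Quasi-periodic regimes: proof of (a)

We start from the generator of order two

$$\ddot x+p_1\dot x+p_0x=2x\dot x-x^2+\mu,\qquad Q=s-1. \tag{10}$$

At $(p_0,p_1,\mu)=(1,0,0)$ it has a supercritical Hopf bifurcation. The standard formula [8, §3.4] gives the amplitude equation $\dot R=R(\mu-p_1/2-R^2/4+\cdots)$.

The frequency and Floquet exponent of the stable cycle, and the mean $\bar x$ of $x$ over it, are smooth up to the bifurcation surface. The frequency is $\sqrt{p_0}+O(|p_1|+|\mu|)$, and the exponent is $p_1-2\mu+\cdots$. Averaging (10) gives

$$\bar x=(\mu-\langle x^2\rangle)/p_0=p_1-\mu+\cdots .$$

Fix a nearby point with $\mu=0$ and $p_1<0$. There the frequency and exponent are independent functions of $(p_0,p_1)$, and

$$\partial\bar x/\partial\mu\ne0. \tag{11}$$

Lift (10) $d-2$ times. In the model (9), introduce analytic Floquet coordinates near the cycle, and subtract from each $\theta_j$ a periodic primitive of $3(x-\bar x)$. The model then has a $(d-1)$-torus with a constant rotation vector and a constant multiplier in $(0,1)$. These $d$ numbers are local coordinates on the space of $\mathbf p=(p_0,p_1,\omega)$. The model is therefore complete whenever the rotation vector is Diophantine.

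Take a sequence of families $G^{(i)}_{\mathbf p}$ from Lemma 3 that converges to the model on a small ball of parameters. Let $\mathcal Q\subset\mathbb R^{2d-1}$ be the set of parameters described in (a). It is a countable union of compact sets, hence measurable. Suppose that it has measure zero.

By Fubini's theorem, we can translate the $i$-th family in $\mathbb R^{2d-1}$ so that it meets $\mathcal Q$ only for a null set of $\mathbf p$. The translations can be taken so small that convergence is retained. Let $\mathcal Z_i$ be the set of $\mathbf p$ for which the continued torus is of class $\mathcal U$ for some $(\omega^*,\Lambda)$. Then $\mathcal Z_i$ is null.

The function $\mathbf p\mapsto(\omega^*,\Lambda)$ is pointwise Lipschitz on $\mathcal Z_i$. To see this, use the coordinates adapted to one point of $\mathcal Z_i$. At a parameter distance $\Delta$ the torus lies in $|\xi|=O(\Delta)$. On it the angular displacement is $\omega^*+O(\Delta)$ and the Jacobian is $\Lambda+O(\Delta)$. Averaging the displacement and the logarithm of the Jacobian along orbits gives the claim.

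A pointwise Lipschitz function on a null subset of $\mathbb R^d$ has a null image in $\mathbb R^d$. But by Lemma 4, every pair $(\omega^*,\Lambda)$ in an open set, with $\omega^*$ Diophantine, lies in the image of $\mathcal Z_i$ for large $i$. A set of positive measure would then be covered by countably many null sets. This contradiction proves (a). ∎

### 3.3. The Landau–Hopf cascade: proof of (b)

Call a polynomial *stable* if its roots have negative real parts. For $k=2,\dots,d$ we construct an arc $\Gamma_k$ of generators of order $k$ with three properties.

1. It starts at a generator with $\mu=0$ and stable $P$.
2. The equilibrium remains stable until a nondegenerate supercritical Hopf bifurcation. There its spectrum consists of simple negative numbers and one imaginary pair with Diophantine frequency. The new cycle is hyperbolic and stable up to the end of the arc.
3. For $k\ge3$, the arc ends at a lift, with $\omega=0$, of the starting point of $\Gamma_{k-1}$. Its final cycle is the one near $\mathbb T\times\{0\}$.

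For $\Gamma_2$, take (10) with $\mu=0$ and a Diophantine $\sqrt{p_0}$ near $1$, and let $p_1$ decrease through zero.

Suppose that $\Gamma_k$ is given. Write its starting point in the form (3), with $m=0$. Take any lift of it with $\omega=0$ and sufficiently small $\eta$. We construct $\Gamma_{k+1}$ backwards from this lift, keeping $\eta$ and $Q_0$ fixed.

*Step 1: sending $\sigma$ to zero.* Choose a monic $P_*$ of degree $k-1$ with simple negative roots. Choose $\alpha_*$ with $\alpha_*Q_0(0)<0$, so small that

$$sP_*-\vartheta\alpha_*Q_0\quad\text{is stable for }0<\vartheta\le2. \tag{12}$$

This is possible because the root near zero is asymptotic to $\vartheta\alpha_*Q_0(0)/P_*(0)$.

Stable monic polynomials of a given degree form a path-connected set. Move $P$ within this set to $sP_*-\alpha_*Q_0$, while moving $\sigma$ linearly to $0$. Since $Q_0(\sigma)\neq0$ throughout, the last two formulas of (4) give a path of systems (3) with a hyperbolic stable origin. It ends at $P_0=P_*$, $\alpha=\alpha_*$.

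Apply Lemmas 1 and 2 along this path. For $\sigma\ne0$ we obtain generators (5) with a stable cycle near $X=v=0$. Persistence is uniform, since the unperturbed time-one map depends on $\nu$ only modulo $2\pi$. As $\sigma\to0$,

$$|\nu|\to\infty,\quad \lambda\to0,\quad \tilde A\to A_*,\quad \varepsilon\to\varepsilon_*=\eta^2\alpha_*,\quad \kappa\to\kappa_*=\frac1{2\eta^2}+O(1),$$

where $A_*$ has characteristic polynomial $P_*$.

*Step 2: shrinking the cycle.* Consider (5) with $\tilde A=A_*$, $\varepsilon=\varepsilon_*$, $\lambda=0$ and $\kappa\in[-\kappa_0,\kappa_*]$, where $\kappa_0>0$ is small. Let $\nu=\varphi+2\pi N'$, with $\varphi$ Diophantine and $N'$ an integer of the sign of $\sigma$. The variable $\zeta=y-iq$ satisfies $\dot\zeta=i\nu\zeta+(\varepsilon_*+3i)u$.

By first-order averaging, as $|N'|\to\infty$ the time-one map converges to that of

$$\dot X=A_*X+b\big(w^2+\tfrac12|\zeta|^2-\kappa\big),\qquad \dot\zeta=\big(i\varphi+(\varepsilon_*+3i)w\big)\zeta .$$

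For $\kappa>0$ this system has the cycle $X=0$, $|\zeta|^2=2\kappa$. Its transverse characteristic polynomial is $sP_*-2\varepsilon_*\kappa Q_0$, which is stable by (12).

Near $\kappa=0$, on the center manifold,

$$w=\frac{Q_0(0)}{P_*(0)}\big(\tfrac12|\zeta|^2-\kappa\big)+\cdots .$$

Since $\varepsilon_*Q_0(0)<0$, the cycle is born in a nondegenerate supercritical Hopf bifurcation.

At $\kappa=0$ the origin is also an exact equilibrium of (5). Its spectrum consists of $\pm i\nu$ and the roots of $P_*$. Lemma 5 with $n=0$, together with persistence, transfers the whole branch to (5) for large $|N'|$. The invariant circles are invariant under the flow by local uniqueness. They are cycles, because the time-one map on them is close to rotation by $\varphi$ and so has no fixed points.

Stop Step 1 when $\nu$ reaches $\varphi+2\pi N'$. The other coefficients of the two paths then differ by $o(1)$, and we join them linearly. The cycle of Step 2 persists along the join. By the last assertion of Lemma 2 it lies in the isolating neighborhood of the cycle of Step 1, so the two cycles coincide.

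*Step 3: centering the equilibrium.* At $\kappa=-\kappa_0$, translate the output continuously until it vanishes at the stable equilibrium. This leaves $Q$ and the dynamics unchanged, and ends with $\mu=0$ and stable $P$. Reversing the three steps gives $\Gamma_{k+1}$.

*Assembly.* Lift each $\Gamma_k$ a total of $d-k$ times. Use the same integer for all lifts from any given order to the next. Let $\omega\in\mathbb R^{d-k}$ vary along $\Gamma_k$ and vanish at both ends. Near the Hopf point keep $\omega$ constant, chosen so that the rotation vector of (9) and the Hopf frequency are jointly Diophantine. Almost every $\omega$ has this property.

Along $\Gamma_k$, the attractor of the model (9) changes from a $(d-k)$-torus to a $(d-k+1)$-torus. We claim that the same holds for any sufficiently close family, after a small adjustment of the arc.

Lemma 4 gives a parameter near the model Hopf point at which $G\in\mathcal U$. Translate the arc near its Hopf point so that it passes through this parameter, leaving its ends fixed. Lemma 5 describes the attractor on a fixed interval around that point. Persistence describes it on the rest of the arc. The two descriptions agree on their overlap by local uniqueness.

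The accuracy required for $\Gamma_k$ is determined once $\Gamma_k$ has been constructed. This happens before the integers for the lifts from orders $k,k+1,\dots,d-1$ are chosen. We can therefore meet all requirements by constructing the arcs and choosing the integers alternately, and choosing $N$ last.

By property 3, the lifted $\Gamma_{k+1}$ ends where the lifted $\Gamma_k$ starts. At the junction, the torus of the first arc lies in the isolating neighborhood of the torus of the second, and is therefore contained in it. Both have dimension $d-k$, so they coincide. Traversing the lifted arcs in the order $\Gamma_d,\Gamma_{d-1},\dots,\Gamma_2$ proves (b). ∎

### 3.4. The saddle-node bifurcation

Take (10) with $p_0=0$ and $p_1=1$. At $\mu=0$ the origin has eigenvalues $0$ and $-1$, and the equation on the center manifold is $\dot x=\mu-x^2+\cdots$.

Lift this generator $d-2$ times. Lemma 4 gives a quasi-periodic $(d-2)$-torus of $G$ with multipliers $1$ and $e^{-1}$. Let $t$ be the increment of $\mu$. The coefficients $\ell_0,\ell_1$ are close to the nonzero coefficients of the model, so Lemma 5 proves the first assertion of (c). ∎

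### 3.5. Torus doubling

Let $d\ge3$, and lift the cycle of Section 3.2 only $d-3$ times. After a translation of the variables, the resulting generator of order $d-1$ is

$$\dot X=f(X)=AX+b(\hat x^2+m),\qquad \hat x=CX .$$

By Section 2.3, increasing $m$ by $\Delta$ is the same as increasing $\mu$ in (10) by $\chi\Delta$, for some $\chi\ne0$.

We use the last dimension for a multiplier near $-1$. With $h=1/N$ and small $r\neq0$, define $F$ by

$$X\mapsto X+h(AX+bu),\qquad z\mapsto-(1+h\lambda)z-\tfrac12hru,\qquad u=(CX+z)^2+m .$$

This is the Euler map of an observable system whose polynomial $Q$ is proportional to $(s+2/h+\lambda)Q-rP/2$. For small $h$, one root is large and the others are close to those of $Q$. The system is thus a generator, and $F$ is conjugate to a map (1).

The map $F$ is $O(h)$-close to the reflection $z\mapsto-z$. Up to $O(h^2)$, its square is the Euler map with step $2h$ of

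$$\dot X=f(X)+bz^2,\qquad \dot z=z(\lambda+rCX). \tag{13}$$

For odd $N\to\infty$, the map $G=F^N$ therefore converges to the time-one map of (13) followed by the reflection.

*The critical torus.* After choosing the $N_j$, rescale $z$ so that the term $bz^2$ is small, and take $r$ small. Then $G$ is close to the product of the model of Section 3.2, now with a $(d-2)$-torus, and the map $z\mapsto-e^\lambda z$. This product is complete at $\lambda=0$ when the rotation vector is Diophantine. Lemma 4 gives parameters at which $G$ has a torus of class $\mathcal U$, with one multiplier $-1$ and one in $(0,1)$. It remains to check the inequalities of Lemma 5.

Fix the $N_j$ and $r$, and let $N\to\infty$ along a subsequence on which the parameters and the analytic conjugacies converge. The limiting map multiplies $z$ by a negative factor. Hence $z$ vanishes somewhere on the limiting torus, and by minimality it vanishes everywhere on it.

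The limiting torus is therefore a torus $X=K(\theta)$ of $f$. The flow on it commutes with a minimal rotation, so it is linear, $\dot\theta=\Omega$. The multiplier $-1$ means that $\lambda+r\langle CK\rangle=0$. If $t$ is the increment of $\lambda$, then $\ell_0=1$.

*The cubic coefficient.* Let $\Omega\cdot\nabla\phi=CK-\langle CK\rangle$, with $\langle\phi\rangle=0$. Seek the center manifold of (13) and the motion on it in the form

$$
\begin{gathered}
X=K+Z^2K_2+\cdots,\qquad z=Ze^{r\phi}(1+Z^2k_2+\cdots),\\
\dot\theta=\Omega+SZ^2+\cdots,\qquad \dot Z=\ell_1Z^3+\cdots .
\end{gathered}
$$

Comparison of coefficients gives

$$
\begin{aligned}
\Omega\cdot\nabla K_2+S\cdot\nabla K&=Df(K)K_2+be^{2r\phi},\\
\ell_1+rS\cdot\nabla\phi+\Omega\cdot\nabla k_2&=rCK_2 .
\end{aligned} \tag{14}
$$

The first equation splits into a contracting normal equation and Diophantine tangential equations. It is solvable, uniquely up to adding a constant combination of the derivatives of $K$. This freedom does not affect $\langle CK_2\rangle$.

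Let $K_1$ be a solution with $e^{2r\phi}$ replaced by $1$. The mean of the second equation gives

$$\ell_1=r\langle CK_2\rangle=r\langle CK_1\rangle+O(r^2). \tag{15}$$

For fixed $N_j$ the remainder is uniform, since the conjugacies from Lemma 4 are bounded on a fixed complex neighborhood.

To evaluate $\langle CK_1\rangle$, note that $K+\Delta K_1$ is an invariant torus with linear flow, up to $O(\Delta^2)$, for the generator with constant $m+\Delta$.

Near the stable cycle of (10), the function $x-\bar x$ is a time derivative. To construct a primitive, take a periodic one on the cycle and integrate the exponentially decaying difference between an orbit and its asymptotic phase. Together with (8), this gives

$$\hat x=\bar x(\mu)+\dot\Psi_1+\mathcal E,$$

where $\Psi_1$ is smooth and $\mathcal E=o(1)$ in $C^1$ with respect to $(\theta,\xi,\mu)$.

Average this identity over $K+\Delta K_1$. The term $\dot\Psi_1$ contributes $O(\Delta^2)$. In the coordinates of (8), the displacement of the torus per unit change of $\mu$ is bounded independently of the $N_j$. Indeed, it solves the linearized invariance equation for a time-one map close to the model, with fixed Diophantine constants and a fixed multiplier. Differentiating at $\Delta=0$, we obtain

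$$\langle CK_1\rangle=\chi\big(\partial\bar x/\partial\mu+o(1)\big).$$

By (11), this is nonzero for large $|N_j|$, and its sign is known before $r$ is chosen. Take a small $r$ of the opposite sign. Then (15) gives $\ell_1<0$.

The normal form coefficients of $G$ converge to these limiting ones as $N\to\infty$. Lemma 5 now gives two attracting tori exchanged by $G$, and hence by $F$. This completes the proof of the theorem. ∎

## 4. Comparison with other classes of models

*Lower dimension.* An $n$-torus does not embed in $\mathbb R^n$, by invariance of domain. The dimension $d$ is therefore the least possible for a $(d-1)$-torus, and the cascade in (b) has the greatest possible length.

*Affine maps.* Suppose that an affine map has a compact asymptotically stable invariant set. The map has a fixed point in the convex hull of this set. A slight dilation of the set about that point is again invariant and lies in the basin, so it must be contained in the set itself. This forces the set to be a point. Thus at least one nonlinear term, of degree at least two, is necessary.

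*Hénon-like maps.* Suppose that a diffeomorphism of $\mathbb R^d$ with constant Jacobian preserves a $(d-1)$-torus. It also preserves the bounded region enclosed by the torus, so its Jacobian has modulus one. It then preserves volume, and the torus cannot attract. The logistic nonlinearity in (1) therefore cannot be replaced by one that makes the map a polynomial automorphism.

## 5. Conclusion

A single quadratic term produces stable quasi-periodic motion with any number of frequencies, in the least dimension that topology allows. The same map has a Landau–Hopf cascade of maximal length and the other two basic quasi-periodic bifurcations.

The construction uses widely separated time scales, and we have not estimated the size of the parameter regions. Between the bifurcation points of the cascade, the motion on the tori may be resonant. The saddle-node result is local: we do not assert that the merging tori lie on a torus of higher dimension, as they do in the charts of [10].
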